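# A short proof of the formula for KVol on the Teichmüller disk of the regular 4m-gon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulanger computed the algebraic interaction strength KVol on the Teichmüller disk of the regular $n$-gon, for $n\ge 8$ divisible by $4$. We give a short, self-contained proof. The new step replaces each saddle connection by a homologous sum of sides and diagonals of the polygon. This removes the two main technical tools of the original proof, the subdivision method and the interpolation across the disk.

## 1. Introduction

For a translation surface $X$, put
$$\operatorname{KVol}(X)=\operatorname{Area}(X)\,\sup_{\alpha,\beta}\frac{|\operatorname{Int}(\alpha,\beta)|}{\ell(\alpha)\ell(\beta)},$$
where $\alpha,\beta$ are piecewise smooth closed curves, $\ell$ is length, and $\operatorname{Int}$ is algebraic intersection (see [MM]).

Fix $n=2N\ge 8$ with $N$ even, and put
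$$\omega=e^{i\pi/n},\qquad \eta=\frac{2\pi}{n},\qquad \Phi=2\cos\frac{\pi}{n},\qquad \lambda_j=\frac{\sin(j\pi/n)}{\sin(\pi/n)}.$$
Then $\lambda_1<\dots<\lambda_N$, and
$$\lambda_1=1,\qquad \lambda_2=\Phi,\qquad \lambda_3=\Phi^2-1\ge 1+\sqrt2,\qquad \lambda_{j-1}+\lambda_{j+1}=\Phi\lambda_j. \tag{1}$$

Let $X_n$ be the regular $n$-gon with opposite sides glued. Its *staircase model* $S$ is made of rectangles $R_1,\dots,R_{N-1}$. The side lengths of $R_j$ are $\lambda_j$ and $\lambda_{j+1}$, and the one with odd index is horizontal. For $2\le j\le N-1$, the two sides of length $\lambda_j$ of $R_{j-1}$ are glued by translations to those of $R_j$. The two remaining sides of $R_1$ are glued together, and so are those of $R_{N-1}$. Here is the case $n=12$, where each row and each column closes up into a cylinder.

```
+--------+
|   R5   |
+--------+------+
|   R4   |  R3  |
+--------+------+----+
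         |  R2  | R1 |
         +------+----+
```

Up to scale, $S$ is the surface $\mathcal S_n$ of [B1]. Let $\Gamma$ be the group generated by
$$T_H=\begin{pmatrix}1&\Phi\\0&1\end{pmatrix},\qquad T_V=\begin{pmatrix}1&0\\ \Phi&1\end{pmatrix}.$$
It is the full Veech group of $S$ by [V], although the proof does not use this fact. Write $\gamma_{p,q}$ for the geodesic of the upper half-plane $\mathbb H$ with endpoints $p,q$, and put
$$\mathcal G=\gamma_{\infty,0}\ \cup\bigcup_{k\in\mathbb Z\setminus\{0\}}\gamma_{\infty,\,1/(k\Phi)}.$$

**Theorem** (Boulanger [B1, Theorem 1.1]). *Let $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb R)$ and $z=\dfrac{di+b}{ci+a}$. Then*
$$\operatorname{KVol}(M\cdot S)=\frac{K_0}{\cosh\operatorname{dist}(z,\Gamma\mathcal G)},\qquad K_0=\frac{n}{8\sin^2(\pi/n)}.$$
*In particular, KVol is bounded on the Teichmüller disk. Moreover:*

*(i) its maximum $K_0$ is attained exactly on $\Gamma\mathcal G$;*

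*(ii) its minimum $K_0\sin\eta=\frac n4\cot\frac\pi n$ is attained exactly on the orbit $\Gamma\omega$, which represents $X_n$.*

### Previous work

Boulanger, Lanneau and Massart [BLM] proved the first formula of this kind, for double regular polygons with an odd number of sides. The only proof of the theorem above that I know is the one in [B1]. It has three parts.

1. It computes $\operatorname{KVol}(X_n)$ by cutting saddle connections into "sandwiched" and "non-sandwiched" segments and analysing how these can meet [B1, §3].
2. It finds the two largest values, over pairs of directions, of the ratio of intersection number to wedge product, by a nested case analysis [B1, §4].
3. It interpolates between $X_n$ and a neighbourhood of $\Gamma\mathcal G$, by extending the hyperbolic and analytic comparison results of [BLM, §7] (see [B1, §5]).

The later papers [BP] and [B2] treat Bouw–Möller surfaces and regular $(4m+2)$-gons. They also rely on the subdivision method.

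### What is new

The contribution of this paper is the proof. Parts 1 and 3 are replaced by Lemma 3, which gives the sharp upper bound at once on a whole region containing $X_n$. It uses one orthogonal projection and the fact that two diagonals of a convex polygon cross at most once. Part 2 is replaced by Lemma 2, a weaker estimate that needs only a short count. Its constant is $\sqrt2$, where [B1] obtains the sharp constant $\Phi^2-2$.

I keep two ideas from earlier work. The translation of angles into hyperbolic distances comes from [BLM]. The use of a gap estimate for surfaces on which an extremal pair of directions makes an angle of at least $\pi/4$ comes from [B1, §5.2]. No result of those papers is assumed.

## 2. Preliminaries

We use two standard facts about translation surfaces. There are finitely many saddle connections of bounded length. Every closed curve is homologous to a sum of saddle connections of no greater total length, as one sees by tightening it to a geodesic.

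**The disk.** For $z\in\mathbb H$ and $u=(x,y)\in\mathbb R^2$, put $u_z=x+zy\in\mathbb C$. Let $S_z$ be the image of $S$ under $u\mapsto u_z$. With $M$ and $z$ as in the theorem, $Mu=(a+ci)u_z$. So $M\cdot S$ is similar to $S_z$ and has the same KVol. We identify curves on $S$ with their images on $S_z$. The symbol $\alpha\wedge\beta$ always denotes the determinant of the holonomy vectors in $S$.

**The polygon.** We recall the classical identification $X_n=S_\omega$. Let $P$ be the regular polygon with vertices $V_j$, where $V_{j+1}-V_j=\omega^{2j}$. A *chord* is a side or a diagonal of $P$. An *edge* is a side of one of the rectangles of $S$.

The zigzag $V_1V_0V_2V_{-1}V_3\cdots$ consists of $n-1$ chords. The $j$-th has length $\lambda_j$, and is parallel to $1$ for odd $j$ and to $\omega$ for even $j$. The zigzag cuts $P$ into $n-2$ triangles. Glue each triangle to the opposite one along its side not on the zigzag. This gives the $N-1$ parallelograms of $S_\omega$, with the prescribed gluings.

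Thus every edge is a chord. The horizontal edge $h$ of $R_1$ is a side of $P$, and all other edges are diagonals. Since $P$ has area $\frac n4\cot\frac\pi n$, we also get
$$\operatorname{Area}(S_z)=K_0\,\Phi\operatorname{Im}z. \tag{2}$$

The gluing identifies $V_j$ with $V_{j+N+1}$, and $\gcd(N+1,n)=1$. So there is one cone point, and every saddle connection is a simple closed curve. By bilinearity of $\operatorname{Int}$, *the supremum defining KVol may be taken over saddle connections.* If two distinct saddle connections have $r$ common points besides the cone point, then
$$|\operatorname{Int}(\alpha,\beta)|\le r+1. \tag{3}$$

**Twists.** The vertical cylinders of $S$ are $R_1,\ R_2\cup R_3,\ \dots$, of widths $\lambda_1,\lambda_3,\dots,\lambda_{N-1}$. The horizontal ones are $R_1\cup R_2,\ \dots,\ R_{N-1}$, of heights $\lambda_2,\lambda_4,\dots,\lambda_N$. By (1), each circumference is $\Phi$ times the width or height, except in the last horizontal cylinder, where the factor is $\Phi/2$.

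Hence $T_H$ and $T_V$ are derivatives of affine multitwists of $S$, which fix the horizontal and the vertical edges respectively. So every element of $\Gamma$ is realised by an affine automorphism preserving $\operatorname{Int}$ and $\wedge$. We need two facts.

**(A)** *Every saddle connection is carried to an edge by an element of $\Gamma$.*

Take a shortest saddle connection in its orbit, with holonomy $(x,y)$. If $xy\ne0$, minimality under $T_H^{\pm1}$ gives $|x|\le\frac\Phi2|y|<|y|$. Minimality under $T_V^{\pm1}$ gives $|y|<|x|$, a contradiction. So it is horizontal or vertical, hence an edge.

**(B)** *Parallel edges have algebraic intersection zero.*

Orient edges to the right or upward. Two edges of length $\lambda_j$ are opposite diagonals of $P$, so they are homologous to the same sum of $j$ sides. Call this class $d_j$. The core curves of the vertical cylinders have classes $d_2,\ d_2+d_4,\ \dots,\ d_{N-2}+d_N$. Those of the horizontal cylinders have classes $d_1+d_3,\ \dots,\ d_{N-3}+d_{N-1},\ d_{N-1}$. So each edge is homologous to a combination of core curves in its direction, and these miss all edges in that direction.

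**Angles.** Let $\theta_z(u,u')$ be the angle between $u_z$ and $u'_z$, and put $\xi(x,y)=-x/y$. For independent $u,u'$,
$$\sin\theta_z(u,u')=\frac{|u\wedge u'|\operatorname{Im}z}{|u_z|\,|u'_z|}=\frac1{\cosh\operatorname{dist}(z,\gamma_{\xi(u),\xi(u')})}. \tag{4}$$
To see the second equality, note that for a suitable sign $z\mapsto\pm u_z/u'_z$ is an isometry of $\mathbb H$ taking this geodesic to the imaginary axis. The distance from that axis to a point of argument $\theta$ has hyperbolic cosine $1/\sin\theta$.

By (2) and (4), non-parallel saddle connections on $S_z$ satisfy
$$\operatorname{Area}(S_z)\,\frac{|\operatorname{Int}(\alpha,\beta)|}{\ell(\alpha)\ell(\beta)}=K_0\cdot\frac{\Phi\,|\operatorname{Int}(\alpha,\beta)|}{|\alpha\wedge\beta|}\cdot\sin\theta_z(\alpha,\beta). \tag{5}$$

Call a pair of unoriented directions in $S$ *special* if it is the image under an element of $\Gamma$ of
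$$\{(1,0),(0,1)\}\qquad\text{or}\qquad\{(1,0),(1,k\Phi)\},\quad k\in\mathbb Z\setminus\{0\}.$$
Let $J=\operatorname{diag}(-1,1)$. Then $\xi(gu)=(JgJ)\,\xi(u)$, and conjugation by $J$ inverts $T_H$ and $T_V$. So $\xi$ maps the special pairs onto the pairs of endpoints of the geodesics forming $\Gamma\mathcal G$. By (4),
$$s(z):=\sup_{\{u,u'\}\text{ special}}\sin\theta_z(u,u')=\frac1{\cosh\operatorname{dist}(z,\Gamma\mathcal G)}. \tag{6}$$
The formula to be proved is therefore $\operatorname{KVol}(S_z)=K_0\,s(z)$.

## 3. Intersection and wedge product

Let $C=[0,1]\times(\mathbb R/\Phi\mathbb Z)$ be the vertical cylinder formed by $R_1$, with $h=[0,1]\times\{0\}$. Let $v$ be one of its boundary edges. The saddle connections that consist of a single crossing of $C$ are, up to orientation, the segments $h_k$ with holonomy $(1,k\Phi)$, for $k\in\mathbb Z$.

**Lemma 1.** *Every special pair is the pair of directions of two saddle connections with $\Phi\,|\operatorname{Int}(\alpha,\beta)|=|\alpha\wedge\beta|$.*

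*Proof.* The core curve of $C$ is homologous to $v$ and crosses $h$ once. So $|\operatorname{Int}(h,v)|=1$, while $|h\wedge v|=\Phi$. Since $h_k$ is homologous to $h+kv$, we have $|\operatorname{Int}(h,h_k)|=|k|$, while $|h\wedge h_k|=|k|\Phi$. Now apply $\Gamma$. ∎

**Lemma 2.** *If the directions of two saddle connections $\alpha,\beta$ do not form a special pair, then $\sqrt2\,\Phi\,|\operatorname{Int}(\alpha,\beta)|\le|\alpha\wedge\beta|$.*

*Proof.* By (A) we may assume that $\alpha$ is an edge. By (B) we may assume that $\beta$ is not parallel to it. Let $x,y\ge0$ be the horizontal and vertical lengths of $\beta$ in $S$. With $r$ as in (3), it suffices to prove
$$|\alpha\wedge\beta|\ge\sqrt2\,\Phi\,(r+1).$$

*Case 1: $\alpha$ is horizontal and $\alpha\neq h$.* The horizontal edges cut $\beta$ into at least $r+1$ pieces, each of height at least $\Phi$. So $|\alpha\wedge\beta|\ge\lambda_3y\ge\lambda_3\Phi(r+1)$, which suffices.

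In the remaining cases, $\alpha$ is vertical or $\alpha=h$. If $\alpha=h$, first apply a power of $T_H$ to arrange that $x\le\Phi y/2$.

The saddle connection $\beta$ is neither vertical nor one of the $h_k$, since otherwise the pair would be parallel or special. (Note that $T_V^k$ maps the directions of $h,v$ to those of $h_k,v$.) The vertical edges cut $\beta$ into $p$ pieces crossing $C$ and $q$ pieces crossing other vertical cylinders. No two consecutive pieces cross $C$, because $C$ is bordered by $R_2$ on both sides. Thus $q\ge1$ and $p\le q+1\le2q$. Since $\lambda_3\ge1+\sqrt2$ and $q\ge(\sqrt2-1)p$, we get
$$x\ge p+\lambda_3q\ge\sqrt2\,(p+q). \tag{7}$$

*Case 2: $\alpha$ is vertical.* Here $r+1\le p+q$ and $|\alpha\wedge\beta|\ge\Phi x$, so (7) suffices.

*Case 3: $\alpha=h$.* Put $\sigma=y/(\Phi x)$, so that $\sigma\ge2/\Phi^2$. A piece crossing $C$ has height $\sigma\Phi$, so it meets $h$ at most $\lfloor\sigma\rfloor+1$ times, endpoints included. If it is the first or last piece of $\beta$, one of these meetings is at the cone point. Every other piece crossing $C$ lies between two of the $q$ pieces outside $C$, so there are at most $q-1$ such pieces. Hence
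$$r+1\le p\lfloor\sigma\rfloor+q.$$
If $\sigma\ge1$, then (7) gives $\sigma x\ge\sqrt2\,\sigma(p+q)\ge\sqrt2\,(r+1)$. If $\sigma<1$, then (1) and (7) give
$$\sigma x\ge\frac{2\lambda_3}{1+\lambda_3}\,q\ge\sqrt2\,q\ge\sqrt2\,(r+1).$$
Since $|\alpha\wedge\beta|=y=\Phi\sigma x$, the proof is complete. ∎

By (5), the two lemmas give
$$K_0\,s(z)\ \le\ \operatorname{KVol}(S_z)\ \le\ K_0\max\{s(z),\,1/\sqrt2\}. \tag{8}$$
This proves the formula wherever $s(z)\ge1/\sqrt2$.

## 4. Replacing saddle connections by chords

Let
$$D=\{z\in\mathbb H:\ 0\le\operatorname{Re}z\le\Phi/2,\ \ |\Phi z-1|\ge1\}.$$
For $z\in D$, write $\Phi z-1=\rho e^{i\varphi}$ with $0<\varphi<\pi$, and put $\mu=\rho\cos\varphi$. Then
$$\rho\ge1,\qquad \mu\le\Phi^2/2-1=\cos\eta. \tag{9}$$

**Lemma 3.** *If $z\in D$ and $\varphi\le\pi/4$, then $\operatorname{KVol}(S_z)\le K_0\sin\varphi$.*

*Proof.* By (2), $\operatorname{Area}(S_z)=K_0\,\rho\sin\varphi$. So we must show that saddle connections on $S_z$ satisfy
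$$\rho\,|\operatorname{Int}(\alpha,\beta)|\le\ell(\alpha)\ell(\beta). \tag{10}$$

The surface $S_z$ is glued from the image of $P$ under the real-linear map $1\mapsto1$, $\omega\mapsto z$. Let $e_j$ be the image of the side vector $\omega^{2j}$. Since $\omega^2=\Phi\omega-1$,
$$e_0=1,\qquad e_1=\rho e^{i\varphi},\qquad e_{-1}=2\cos\eta-e_1.$$

*Step 1: the sides.* We claim that
$$|e_j|\ge\rho\ \text{ for } j\not\equiv0\ (\mathrm{mod}\ N),\qquad \langle e_j,e_{j+1}\rangle\ge\mu\ \text{ for all }j. \tag{11}$$
By real-linearity, $e_j=Ae^{ij\eta}+Be^{-ij\eta}$ for some $A,B\in\mathbb C$. Therefore
$$\langle e_j,e_k\rangle=E\cos((j-k)\eta)-F\cos((j+k)\eta-\psi)$$
for constants $E,F\ge0$ and $\psi\in\mathbb R/2\pi\mathbb Z$. If $F=0$, take $\psi=0$.

By (9), $|e_0|\le|e_1|\le|e_{-1}|$. So $\psi$ is at least as close to $0$ as to $2\eta$, and at least as close to $2\eta$ as to $-2\eta$. That is, $\psi\in[0,\eta]$. Modulo $2\pi$, no nonzero even multiple of $\eta$ is then closer to $\psi$ than $2\eta$ is, and no odd multiple is closer than $\eta$ is. Since $|e_1|=\rho$ and $\langle e_0,e_1\rangle=\mu$, this proves (11).

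*Step 2: weights.* Give each chord $\delta$ the weight
$$w(\delta)=\begin{cases}1&\text{if $\delta$ is the side $\pm e_0$},\\ \rho&\text{if $\delta$ is any other side},\\ \sqrt2\,\rho&\text{if $\delta$ is a diagonal}.\end{cases}$$
Two chords that are distinct on the surface have at most one common point besides the cone point, and none if one of them is a side. By (3), and since $\operatorname{Int}(\delta,\delta)=0$, all chords satisfy
$$\rho\,|\operatorname{Int}(\delta,\delta')|\le w(\delta)\,w(\delta').$$
By bilinearity, (10) follows if every saddle connection $\alpha$ is homologous to a sum of chords of total weight at most $\ell(\alpha)$.

*Step 3: a sum of chords.* Suppose first that the holonomy of $\alpha$ in $S$ lies in the closed first quadrant. Then $\alpha$ is homotopic to a path of edges directed to the right or upward. This is clear if $\alpha$ is an edge. Otherwise, slide each point where $\alpha$ crosses an edge to the left or lower end of that edge. Each passage of $\alpha$ through a rectangle now runs from the lower left corner to another corner, so it can be replaced by edges directed to the right or upward.

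On $X_n=S_\omega$, the first quadrant becomes the sector between $1$ and $\Phi\omega=1+\omega^2$. Each edge of the path is the side with vector $1$, a diagonal with vector $t\ge\lambda_3>2$, or a diagonal with vector $t(1+\omega^2)$ where $t\ge1$.

The dihedral symmetry group of $P$ acts on $X_n$ and permutes the sides and the diagonals. The images of this sector cover the plane. So for *every* saddle connection $\alpha$ on $S_z$, there are an index $j$ and a sign $\pm$ such that $\alpha$ is homologous to a sum of chords of the following kinds:

- the side with vector $e_j$;
- diagonals with vector $te_j$, where $t\ge2$;
- diagonals with vector $t(e_j+e_{j\pm1})$, where $t\ge1$.

*Step 4: projection.* Take the components of these vectors along the unit vector $e_j/|e_j|$. The hypothesis $\varphi\le\pi/4$ and (9) give $\sqrt2\,\rho\le2\mu\le2$.

By (11), the side has component $|e_j|$, which is at least its weight. A diagonal of the first kind has component at least $2\ge\sqrt2\,\rho$. A diagonal of the second kind has component at least
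$$|e_j|+\frac{\mu}{|e_j|}\ge2\sqrt\mu\ge2\mu\ge\sqrt2\,\rho.$$
So each chord in the sum has component at least its weight. The vectors add up to the holonomy of $\alpha$, whose component is at most $\ell(\alpha)$. The total weight is therefore at most $\ell(\alpha)$, as required. ∎

## 5. Proof of the theorem

**Reduction to $D$.** Reflecting each rectangle in its own vertical axis respects the gluings. So $J$, like $T_H$ and $T_V$, is the derivative of an affine automorphism of $S$. The identities
$$(T_Hu)_z=u_{T_Hz},\qquad (T_Vu)_z=(1+\Phi z)\,u_{T_Vz},\qquad (Ju)_z=-\overline{u_{-\bar z}}$$
then show that $\operatorname{KVol}(S_z)$ is invariant under $\Gamma$ and under $z\mapsto-\bar z$. By (6), so is $s(z)$.

If $g\in\Gamma$ has first column $(x,y)$, then $\operatorname{Im}(g^{-1}z)=\operatorname{Im}z/|x-yz|^2$. These columns are holonomies of saddle connections, so every orbit has a point of largest imaginary part. Translating and reflecting that point gives $0\le\operatorname{Re}z\le\Phi/2$. The inequality $\operatorname{Im}(T_V^{-1}z)\le\operatorname{Im}z$ gives $|\Phi z-1|\ge1$. We may therefore assume that $z\in D$.

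**The formula.** By (8), we may also assume that $s(z)\le1/\sqrt2$. On $S_z$, the special pairs $\{(1,0),(0,1)\}$ and $\{(1,0),(-1,\Phi)\}$ make angles $\arg z$ and $\varphi$. Hence
$$\sin(\arg z)\le s(z),\qquad \sin\varphi\le s(z). \tag{12}$$
Since $\operatorname{Re}z\ge0$, the first inequality gives $\arg z\le\pi/4$. Since $\Phi z=1+\rho e^{i\varphi}$ with $\rho\ge1$, we have $\varphi\le2\arg z\le\pi/2$. The second inequality now gives $\varphi\le\pi/4$. By Lemma 3,
$$\operatorname{KVol}(S_z)\le K_0\sin\varphi\le K_0\,s(z).$$
Together with the lower bound in (8), this proves the formula.

**The minimum.** At $z=\omega$ we have $\rho=1$ and $\varphi=\eta\le\pi/4$. So Lemma 3, (8) and (12) give $s(\omega)=\sin\eta$.

Conversely, let $z\in D$ satisfy $s(z)\le\sin\eta$. As above, $\varphi\le\pi/4$, so (12) gives $\varphi\le\eta$. By (9),
$$\cos\eta\le\cos\varphi\le\rho\cos\varphi\le\cos\eta.$$
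Thus $\rho=1$ and $\varphi=\eta$, that is, $z=\omega$. The reflection adds no further orbit, since $-\bar\omega=\omega-\Phi\in\Gamma\omega$. This proves (ii).

**The maximum.** The formula gives $\operatorname{KVol}\le K_0$, with equality on $\Gamma\mathcal G$. To exclude equality elsewhere, it suffices to show that the supremum in (6) is attained.

On $S_z$, a special pair has directions $\{f,f'\}$ or $\{f,f+kf'\}$, where $f,f'$ are the holonomies of $gh,gv$ for some $g\in\Gamma$. In the second case we may assume $|f|\le|f+kf'|$, replacing $(g,k)$ by $(gT_V^k,-k)$ if necessary. Then $|f+kf'|\ge|k|\,|f'|/2$. In both cases, (4) bounds the sine of the angle by $2\Phi\operatorname{Im}z/(|f|\,|f'|)$.

So only finitely many pairs $(f,f')$ give a sine greater than $s(z)/2$. For each of them, the directions of $f'$ and of all the $f+kf'$ form a compact set. The supremum is therefore attained, which proves (i). ∎
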